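\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumptions}[thm]{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PX}{\mathscr{P}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\err}{\operatorname{err}}
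\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\title{Sharp rates of convergence for McKean--Vlasov control and Schr\"odinger problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the difference between the value of an $N$-particle control problem with quadratic cost and its McKean--Vlasov limit, for both finite horizon and Schr\"odinger cost functionals. The drift may depend on the law, and neither convexity nor uniqueness is assumed. On $\R^n$, $n\ge3$, Lipschitz coefficients give the optimal rate $N^{-1/n}$ under a moment condition. On the torus we obtain the optimal rate in every dimension, and the optimal rate $N^{-1/2}$ for H\"older pair interactions. When the limit problem has a unique minimizer, the optimal laws converge in total variation on the path space. For Lipschitz coefficients they also converge in relative entropy, with no assumption on the optimal control.
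\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two closed-loop control problems for the McKean--Vlasov equation
\begin{equation}\label{eq:SDE}
\d X_t=\big(A(t,X_{[0,t]})+b(X_t,\mu_t)\big)\,\d t+\sqrt2\,\d W_t,\qquad \mu_t=\operatorname{Law}(X_t),
\end{equation}
with the cost
\begin{equation}\label{eq:cost}
\E\int_0^T\Big(\frac12|A(t,X_{[0,t]})|^2+\cV(X_t,\mu_t)\Big)\d t+\cG(\mu_T).
\end{equation}
In the \emph{finite horizon problem} only $\mu_0$ is prescribed. In the \emph{Schr\"odinger problem} $\mu_T$ is prescribed too, and $\cG=0$. In the $N$-particle version of either problem, $\mu_t$ is replaced by the empirical measure, each control may depend on all the particles, and the prescribed laws are $\mu_0^{\otimes N}$ and, in the second case, $\mu_T^{\otimes N}$. Let $\Theta$ be the optimal cost of the limit problem and $\Theta^N$ the optimal cost per particle.

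De Vecchi and Rigoni \cite[Theorem 3.9]{DR} proved that $\Theta^N\to\Theta$ for both problems. Their proof is by compactness and gives no rate. Our aim is to find the rate. We prove the following for both problems.
\begin{itemize}
\item On $\R^n$, if the coefficients have modulus of continuity $\omega$ and the marginals have a finite moment of order $q>2$, then $|\Theta^N-\Theta|\le C\omega(N^{-\gamma})$ for an explicit $\gamma>0$ (Theorem \ref{thm:Rn}). For the distance $W_1$, one can take $\gamma=1/n$ if $n\ge3$ and $q>2n/(n-2)$.
\item On the torus, if the coefficients are Lipschitz for the distance dual to a class $\cF$ of test functions, then $|\Theta^N-\Theta|$ is at most a constant times the Rademacher complexity of $\cF$ (Theorem \ref{thm:class}). For $W_1$ this gives the rate
\begin{equation}\label{eq:rate}
N^{-1/2}\quad(n=1),\qquad N^{-1/2}\sqrt{\log(1+N)}\quad(n=2),\qquad N^{-1/n}\quad(n\ge3).
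\end{equation}
For H\"older pair interactions it gives $N^{-1/2}$ in every dimension.
\item The rate $\omega(N^{-1/n})$ and the rates just listed on the torus are optimal (Theorem \ref{thm:sharp}).
\end{itemize}
We also improve the convergence on the path space. In \cite[Theorem 3.11, Corollary 3.12]{DR}, convergence in relative entropy and in total variation requires a unique optimal control of class $C^1$ with sublinear growth. We show that uniqueness alone gives convergence in total variation. It gives convergence in relative entropy for Lipschitz coefficients, but not in general for H\"older ones (Theorem \ref{thm:path}).

\medskip
For the finite horizon problem, qualitative limit theorems go back to \cite{BDF,La}. An algebraic rate without convexity was proved in \cite{CDJS}. Daudin, Delarue and Jackson \cite{DDJ} obtained the rate $N^{-1/2}$ for very regular costs, and asked whether \eqref{eq:rate} holds for $W_1$-regular ones. Munoz \cite{Mu} has proved this on the torus, together with its optimality for $n\ge2$. His theorem allows general convex Hamiltonians and common noise, which we do not treat. His Hamiltonians do not depend on the measure, and he mentions this dependence and the whole space as expected extensions. For $n=1$ he finds the exponent $4/7$ when the limit problem starts from the empirical measure of the particles. Here it starts from $\mu_0$, and the exponent is $1/2$. None of these works allows a terminal constraint.

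The mean field Schr\"odinger problem was introduced in \cite{BCGL}. Besides \cite{DR}, its particle approximation is studied by Hern\'andez and Tangpi \cite{HT1,HT2}. In \cite{HT2} they prove convergence of the values when the terminal constraint is imposed on each particle separately. Wang and Yan \cite{WY} constrain the joint law, as we do, and prove entropy estimates for twice differentiable costs under convexity or mild semiconvexity conditions. We know of no earlier rate for the Schr\"odinger problem without conditions of this kind.

\medskip
The difficult inequality is the lower bound on $\Theta^N$, for which a mean field competitor must be built from the particle system. We use the conditional law $\kappa^k$ of the path of particle $k+1$ given the first $k$ paths. Combining such laws with the chain rule for entropy is classical \cite{DE}, and is used in \cite{WY} to transfer functional inequalities to particle systems. To handle the drift, we first replace the interacting system by a triangular one, in which each particle sees only its predecessors. This system was introduced in \cite{DJL} and studied by entropy methods in \cite{WZ}. For it the chain rule is an exact identity.

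The law $\kappa^k$ does not have the prescribed marginals, and most of the work consists in correcting them without losing the rate. On $\R^n$ we move the endpoints of each path and keep its bridge, adapting the shadow construction of Eckstein and Nutz \cite{EN}. The controls are only square integrable, so the displacement has to be small in a weak transport cost of Marton's type \cite{Ma}. We show that a dyadic coupling like those of \cite{DSS,FG} has this property. For a general class $\cF$ we use duality instead, and prove that the Schr\"odinger potentials which arise have no greater complexity than $\cF$. Bounding the complexity of potentials is a known approach to the statistics of entropic transport \cite{MN}.

Two questions remain open. On $\R^n$ with $n\le2$, Theorem \ref{thm:Rn} gives every exponent below the optimal value $1/2$ when enough moments are finite, but not the exact rate \eqref{eq:rate}. We also do not know the weakest moment condition under which its conclusion holds.

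\section{Notation and preliminary results}

The state space $\X$ is $\R^n$ or $\T^n=\R^n/\mathbb Z^n$, with Lebesgue measure $\Leb$, and $|x|$ is the distance from $x$ to $0$. We write $\mu(f)=\int f\,\d\mu$ and $M_s(\mu)=\int|x|^s\mu(\d x)$. The space $\PX_s$ of probability measures with $M_s<\infty$ carries the Wasserstein distance $W_s$. We fix $p\in[1,2)$ and $\mu_0\in\PX_2$. A \emph{flow} is a continuous map $m\colon[0,T]\to\PX_p$. For a law $P$ on $\Omega=C([0,T],\X)$, we denote its time marginals by $P_t$ and put $P_\bullet=(P_t)_{t\le T}$. Constants $c,C>0$ may change from line to line and do not depend on $N$.

\subsection*{Relative entropy and Girsanov's theorem}

We write $H(P|Q)$ for the relative entropy, and $\cH(\mu)=\int\varrho\log\varrho\,\d x$ if $\mu=\varrho\Leb$, with $\cH(\mu)=\infty$ if there is no density. We use the chain rule, convexity, joint lower semicontinuity, compactness of sublevel sets and the Gibbs variational formula \cite{DE}, as well as the data processing and Pinsker inequalities. For $Q^s=(1-s)P+sQ$ and any law $Q'$,
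\begin{equation}\label{eq:parallelogram}
(1-s)H(P|Q')+sH(Q|Q')=H(Q^s|Q')+(1-s)H(P|Q^s)+sH(Q|Q^s).
\end{equation}
For a symmetric law $\bP$ on $\Omega^N$ with $k$-particle marginals $\bP^{(k)}$,
\begin{equation}\label{eq:tensor}
\begin{aligned}
H(\bP^{(k)}|Q^{\otimes k})&\le\tfrac{2k}N H(\bP|Q^{\otimes N}),\\
H(\bP|Q^{\otimes N})&=H\big(\bP|(\bP^{(1)})^{\otimes N}\big)+NH(\bP^{(1)}|Q).
\end{aligned}
\end{equation}

Let $R$ be the law of $X_0+\sqrt2W$ with $X_0\sim\mu_0$. Put
\[
\cD=\{P:H(P|R)+M_2(P_0)<\infty\},\qquad S(P)^2=1+H(P|R)+\E_P\sup_{t\le T}|X_t|^2 .
\]
The sublevel sets of $S$ are weakly compact. We recall Girsanov's theorem under a finite entropy condition \cite{Le}. A law $P$ belongs to $\cD$ if and only if $H(P_0|\mu_0)+M_2(P_0)<\infty$ and, in the canonical filtration, $\d X_t=a_t\,\d t+\sqrt2\,\d W_t$ with $\E_P\int_0^T|a_t|^2\d t<\infty$. Let $\beta(t,x)$ be continuous with linear growth, and let $R^\beta$ be the law of the diffusion with drift $\beta$ started from $\mu_0$. Then, for $P\in\cD$ and $\beta_t=\beta(t,X_t)$,
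\begin{equation}\label{eq:girsanov}
\begin{aligned}
2H(P|R^\beta)&=2H(P_0|\mu_0)+\frac12\E_P\int_0^T|a_t-\beta_t|^2\d t\\
&=2H(P|R)-\E_P\int_0^T\beta_t\cdot\d X_t+\frac12\E_P\int_0^T|\beta_t|^2\d t .
\end{aligned}
\end{equation}
The same statements hold on $\Omega^N$.

\subsection*{Empirical measures}

We denote by $\hat\mu_k$ the empirical measure of $k$ independent samples from $\mu$.

\begin{lemma}\label{lem:Wp}
If $0<\gamma\le\frac1n$ and $\gamma<\frac1p-\frac12$, then $\E W_p^2(\hat\mu_k,\mu)\le Ck^{-2\gamma}M_2(\mu)$ for all $\mu\in\PX_2$.
\end{lemma}

\begin{proof}
By lifting to a fundamental domain it suffices to consider $\R^n$. Let $Z=W_p^p(\hat\mu_k,\mu)$. By \cite[Theorem 1]{FG}, for every $s<2$ close enough to $2$,
\[
\E Z\le CM_s(\mu)^{p/s}\big(k^{-p/n}+k^{-1/2}\log(1+k)+k^{p/s-1}\big).
\]
Since $p\gamma<1-p/2\le1/2$, this gives $\E Z\le Ck^{-p\gamma}M_2(\mu)^{p/2}$.

Write an optimal plan as $\frac1k\sum_j\delta_{x_j}\otimes\pi_j$, so that $\frac1k\sum_j\pi_j=\mu$. Let $Z^{j}$ be obtained by replacing $x_j$ with an independent copy $x_j'$. Then $Z^j-Z\le\frac1k\int|x_j'-y|^p\pi_j(\d y)$. Put $r=2/p\in(1,2]$. The inequality $\E|\sum_j\Delta_j|^r\le2\sum_j\E|\Delta_j|^r$ for martingale differences \cite{vBE}, applied to the Doob martingale of $Z$, gives
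\[
\E|Z-\E Z|^r\le4\sum_j\E(Z^j-Z)_+^r\le Ck^{1-r}M_2(\mu)\le Ck^{-2\gamma}M_2(\mu).
\]
Since $Z^r=W_p^2(\hat\mu_k,\mu)$, the two bounds prove the lemma.
\end{proof}

We shall also use Hoeffding's comparison theorem \cite[Proposition A.1.9]{vW}. For a sample from a finite population, the expectation of a convex function of the empirical measure is no larger without replacement than with replacement.

\subsection*{Rademacher averages}

Let $\epsilon_j$ be independent uniform signs. For a bounded set $A\subset\R^N$ and a uniformly bounded class $\cF$ of continuous functions, put
\[
\Rad(A)=\Big\|\sup_{a\in A}\Big|\frac1N\sum_{j=1}^N\epsilon_ja_j\Big|\Big\|_{L^2},\qquad
r_N(\cF)=\sup_{x_1,\dots,x_N}\Rad\big\{(f(x_j))_{j\le N}:f\in\cF\big\},
\]
and $d_\cF(\mu,\nu)=\sup_{f\in\cF}|\mu(f)-\nu(f)|$.

\begin{lemma}\label{lem:Rad}
The following properties hold.
\begin{itemize}
\item[i)] $\|d_\cF(\hat\mu_k,\mu)\|_{L^2}\le2r_k(\cF)$.
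\item[ii)] If the functions $\varphi_j$ are $L$-Lipschitz and vanish at $0$, then $\Rad\{(\varphi_j(a_j))_j:a\in A\}\le2L\Rad(A)$.
\item[iii)] If $A_1,\dots,A_k\subset[-1,1]^N$, the set of coordinatewise products satisfies $\Rad(A_1\cdots A_k)\le8^k\max_l\Rad(A_l)$.
\item[iv)] $r_k(\cF)\le C\sqrt{N/k}\,r_N(\cF)$ for $1\le k\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
Items i) and ii) are the symmetrization and contraction inequalities, see \cite[Lemma 2.3.1]{vW} and \cite[Theorem 4.12]{LT}. From ii) and $4ab=(a+b)^2-(a-b)^2$ we get $\Rad(AB)\le4\Rad(A)+4\Rad(B)$ for $A,B\subset[-1,1]^N$, and iii) follows by induction. For iv), repeat each of $k$ given points $l=\lfloor N/k\rfloor$ times and choose the remaining points arbitrarily. Jensen's and Khintchine's inequalities give $Nr_N\ge\E|\epsilon_1+\dots+\epsilon_l|\,kr_k\ge c\sqrt{Nk}\,r_k$.
\end{proof}

\section{Formulation of the problem}

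\subsection{The mean field and the $N$-particle problems}

The following assumptions are in force throughout.

\begin{assumptions}\label{hyp}
The functions $b,\cV$ are continuous on $\X\times\PX_p$, and $\cG$ is continuous on $\PX_p$. Moreover $b=b_1+b_2$, where $b_2$ is Lipschitz on $\X\times\PX_p$ and
\[
|b_1(x,\mu)|^2+|\cV(x,\mu)|+|\cG(\mu)|\le C\big(1+|x|^p+M_p(\mu)\big).
\]
In the Schr\"odinger problem, $\mu_T\in\PX_2$, $\cH(\mu_T)<\infty$ and $\cG=0$.
\end{assumptions}

Apart from the upper bound on $\cG$, these conditions are weaker than those of \cite{DR}. We do not need H\"older continuity of $b$, any condition on $\operatorname{div}b$, or finite entropy of $\mu_0$.

Let $\cT$ be the set of constrained times: $\cT=\{0\}$ in the finite horizon problem, and $\cT=\{0,T\}$ in the Schr\"odinger problem. For a flow $m$, let $R^m$ be the law $R^\beta$ with $\beta(t,x)=b(x,m_t)$. For $P\in\cD$ put
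\[
J_m(P)=2H(P|R^m)+\E_P\int_0^T\cV(X_t,m_t)\,\d t+\cG(m_T),\qquad J(P)=J_{P_\bullet}(P).
\]
By \eqref{eq:girsanov}, $J(P)$ is the cost \eqref{eq:cost} when $P_0=\mu_0$. Thus
\[
\Theta=\inf_{\cA}J,\qquad\cA=\{P\in\cD:P_t=\mu_t\text{ for }t\in\cT\}.
\]
In the Schr\"odinger problem, independent endpoints joined by a Brownian bridge give an element of $\cA$.

Let $\cA^N$ be the set of laws $\bP$ on $\Omega^N$ such that $H(\bP|R^{\otimes N})<\infty$ and $\bP_t=\mu_t^{\otimes N}$ for $t\in\cT$. These are the constraints of \cite[Proposition 4.3]{DR}. Let $a^i$ be the drift of the $i$-th particle under $\bP$, and let $\iota_t=\frac1N\sum_i\delta_{X^i_t}$. Then $\Theta^N=\inf_{\cA^N}J^N$, where
\[
J^N(\bP)=\frac1N\sum_{i=1}^N\E\bigg[\int_0^T\Big(\frac12|a^i_t-b(X^i_t,\iota_t)|^2+\cV(X_t^i,\iota_t)\Big)\d t+\cG(\iota_T)\bigg].
\]
As in \cite[Proposition 3.7]{DR}, restricting to Markovian controls changes neither value.

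\begin{lemma}\label{lem:basic}
For $P\in\cD$ we have
\begin{equation}\label{eq:coercive}
J(P)\ge-CS(P)^p,\qquad S(P)^2\le C\big(1+M_2(P_0)+J(P)_+\big).
\end{equation}
The functional $J$ is weakly lower semicontinuous on the sublevel sets of $S$, and attains its minimum on $\cA$. The functional $J^N$ has a unique minimizer $\bP^N$ on $\cA^N$. It is symmetric, and
\begin{equation}\label{eq:apriori}
\sup_N\Big(\frac1NH(\bP^N|R^{\otimes N})+\E_{\bP^N}\sup_{t\le T}|X_t^1|^2\Big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We have $|b(x,\mu)|^2\le C(1+|x|^2+M_2(\mu))$. Gronwall's lemma and \eqref{eq:girsanov} therefore give $S(P)^2\le C(1+M_2(P_0)+H(P|R^{P_\bullet}))$. The terms of $J$ containing $\cV$ and $\cG$ are bounded by $CS(P)^p$. Since $p<2$, \eqref{eq:coercive} follows.

Suppose that $P^k\to P$ weakly and that $S(P^k)$ is bounded. Then $W_p(P_t^k,P_t)\to0$ for all $t$, and the terms containing $\cV$ and $\cG$ converge by uniform integrability. Also $H(R^{P_\bullet}|R^{P^k_\bullet})\to0$, by \eqref{eq:girsanov} and dominated convergence. The joint lower semicontinuity of $H$ gives $\liminf J(P^k)\ge J(P)$. Hence a minimizer exists.

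The same estimates, averaged over the particles, apply to $J^N$. This functional is a multiple of a relative entropy plus a linear term, so its minimizer is unique and therefore symmetric. Finally, $\Theta^N\le J^N(P^{\otimes N})\le C$ for a fixed $P\in\cA$, which gives \eqref{eq:apriori}.
\end{proof}

\subsection{Statement of the main results}

Unless we say otherwise, each statement holds for both problems. A \emph{modulus} is a nonzero, continuous, concave and nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

\begin{thm}\label{thm:Rn}
Let $\X=\R^n$. Suppose that the prescribed marginals belong to $\PX_q$, $q>2$, and that for some modulus $\omega$
\begin{equation}\label{eq:modulus}
|b(x,\mu)-b(y,\nu)|+|\cV(x,\mu)-\cV(y,\nu)|+|\cG(\mu)-\cG(\nu)|\le\omega\big(|x-y|+W_p(\mu,\nu)\big).
\end{equation}
Then
\[
|\Theta^N-\Theta|\le C\,\omega(N^{-\gamma})
\]
for every $\gamma>0$ such that
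\begin{equation}\label{eq:gamma}
\gamma\le\frac1n,\qquad\gamma<\frac1p-\frac12,\qquad\gamma<\frac12-\frac1q .
\end{equation}
\end{thm}

Condition \eqref{eq:modulus} implies the conditions on the coefficients in Assumptions \ref{hyp}. Indeed, by inf-convolution, a function with modulus $\omega$ is the sum of a Lipschitz function and a bounded one.

\begin{thm}\label{thm:class}
Let $\X=\T^n$, or let $\X=\R^n$ and suppose that the prescribed marginals have compact support. Let $\cF=-\cF$ be a convex, equicontinuous class of functions $\X\to[-1,1]$ containing the constant $1$. Suppose that, for some $L$ and all $x,\mu,\nu$, the function $\cV(\cdot,\mu)$ and the components of $b(\cdot,\mu)$ belong to $L\cF$, and
\begin{equation}\label{eq:LipF}
|b(x,\mu)-b(x,\nu)|+|\cV(x,\mu)-\cV(x,\nu)|+|\cG(\mu)-\cG(\nu)|\le L\,d_\cF(\mu,\nu).
\end{equation}
Then
\[
|\Theta^N-\Theta|\le C\,r_N(\cF).
\]
\end{thm}

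\begin{cor}\label{cor:torus}
Let $\X=\T^n$. Then $|\Theta^N-\Theta|$ is at most a constant times
\begin{itemize}
\item[i)] the rate \eqref{eq:rate}, if $b,\cV,\cG$ are Lipschitz with respect to $|x-y|+W_1(\mu,\nu)$;
\item[ii)] $N^{-\min(s/n,1/2)}$, if the hypotheses of Theorem \ref{thm:class} hold for the unit ball of the H\"older space $C^s$, where $s>0$ and $s\ne n/2$;
\item[iii)] $N^{-1/2}$, if $b(x,\mu)=\int B(x,y)\mu(\d y)$, $\cV(x,\mu)=\int V(x,y)\mu(\d y)$ and $\cG(\mu)=\mu^{\otimes2}(G)$, where $B,V,G$ are H\"older continuous with any positive exponent.
\end{itemize}
\end{cor}

\begin{thm}\label{thm:sharp}
These rates are optimal in the following sense.
\begin{itemize}
\item[i)] In each case of Corollary \ref{cor:torus}, and for every $n$, there are data such that $|\Theta^N-\Theta|$ is at least a positive multiple of the stated rate for all large $N$.
\item[ii)] On $\R^n$, for every modulus $\omega$, there are Gaussian marginals and coefficients with modulus $\omega(s)+s$, for $p=1$, such that $|\Theta^N-\Theta|\ge c\,\omega(N^{-1/n})$. On $\R$ there are Gaussian marginals and $W_1$-Lipschitz coefficients such that $|\Theta^N-\Theta|\ge cN^{-1/2}$.
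\end{itemize}
\end{thm}

The last result concerns the law $\bP^{(N|k)}$ of the first $k$ paths under $\bP^N$. Put $d_{\rm var}(\mu,\nu)=\int(1+|x|^p)\,\d|\mu-\nu|$. This distance dominates $W_1$ and the distances $d_\cF$ of Theorem \ref{thm:class}.

\begin{thm}\label{thm:path}
Under Assumptions \ref{hyp}, $\Theta^N\to\Theta$. Suppose also that $J$ has a unique minimizer $P^*$ on $\cA$.
\begin{itemize}
\item[i)] For every $k$, $\bP^{(N|k)}\to(P^*)^{\otimes k}$ in total variation.
\item[ii)] If \eqref{eq:LipF} holds with $d_{\rm var}$ in place of $d_\cF$, then $\frac1NH(\bP^N|(P^*)^{\otimes N})\to0$. In particular, $H(\bP^{(N|k)}|(P^*)^{\otimes k})\to0$ for every $k$.
\end{itemize}
On the other hand, there is a finite horizon problem with H\"older coefficients and a unique minimizer for which $H(\bP^{(N|1)}|P^*)=\infty$ for every $N$.
\end{thm}

\section{Sequential decomposition of the $N$-particle cost}\label{sec:seq}

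We first record the effect of changing the flow in the coefficients. For a process $Y$ and random flows $m,m'$, let $\err(Y;m,m')=e_1+e_2$, where
\begin{align*}
e_1&=\Big(\E\int_0^T|b(Y_t,m_t)-b(Y_t,m_t')|^2\d t\Big)^{1/2},\\
e_2&=\E\int_0^T|\cV(Y_t,m_t)-\cV(Y_t,m'_t)|\,\d t+\E|\cG(m_T)-\cG(m_T')|.
\end{align*}

\begin{lemma}\label{lem:replace}
Let $a$ be a process, and let $B^2=1+\E\int_0^T(|a_t|^2+|b(Y_t,m_t)|^2+|b(Y_t,m'_t)|^2)\d t$. When $m$ is replaced by $m'$, the quantity
\[
\E\bigg[\int_0^T\Big(\frac12|a_t-b(Y_t,m_t)|^2+\cV(Y_t,m_t)\Big)\d t+\cG(m_T)\bigg]
\]
changes by at most $CBe_1+e_2$.
\end{lemma}

\begin{proof}
Use $\big|\|u\|^2-\|v\|^2\big|\le(\|u\|+\|v\|)\|u-v\|$ in $L^2$.
\end{proof}

We now work under $\bP^N$. For $0\le k<N$, let $\cZ_k$ be the $\sigma$-algebra generated by the whole paths $X^1,\dots,X^k$, and put
\[
\kappa^k=\operatorname{Law}(X^{k+1}\,|\,\cZ_k),\qquad m_t^k=\frac1k\sum_{i\le k}\delta_{X_t^i},\qquad\bar m_t^k=\frac1{N-k}\sum_{i>k}\delta_{X_t^i},
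\]
with $m^0_t=\delta_0$. By symmetry,
\begin{equation}\label{eq:condmean}
\kappa^k_t=\E[\bar m^k_t\,|\,\cZ_k].
\end{equation}
For $t\in\cT$, $\bar m_t^k$ is the empirical measure of $N-k$ independent samples from $\mu_t$. The chain rule and \eqref{eq:apriori} show that $\kappa^k\in\cD$ almost surely, and that
\begin{equation}\label{eq:meanS}
\frac1N\sum_k\E S(\kappa^k)^2\le C .
\end{equation}

\begin{prop}\label{prop:seq}
We have
\begin{align}
\Big|\Theta^N-\frac1N\sum_k\E J_{m^k}(\kappa^k)\Big|&\le\frac CN\sum_k\err(X^{k+1};\iota,m^k),\label{eq:seq1}\\
\frac1N\sum_k\E\big|J(\kappa^k)-J_{m^k}(\kappa^k)\big|&\le C\Big(\frac1N\sum_k\err(X^{k+1};\kappa^k_\bullet,m^k)^2\Big)^{1/2}.\label{eq:seq2}
\end{align}
If $P$ minimizes $J$ on $\cA$, then, with the error computed under $P^{\otimes N}$,
\begin{equation}\label{eq:upper}
\Theta^N\le\Theta+C\err(X^1;\iota,P_\bullet).
\end{equation}
\end{prop}

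\begin{proof}
Let $\widetilde{\mathbf R}$ be the law of the triangular system
\[
\d X^{k+1}_t=b(X_t^{k+1},m^k_t)\,\d t+\sqrt2\,\d W_t^{k+1},\qquad0\le k<N,
\]
started from $\mu_0^{\otimes N}$. Its Girsanov density with respect to $R^{\otimes N}$ is $\prod_k(\d R^{m^k}/\d R)(X^{k+1})$. Hence, under $\widetilde{\mathbf R}$, the conditional law of $X^{k+1}$ given $\cZ_k$ is $R^{m^k}$. Computing $2H(\bP^N|\widetilde{\mathbf R})$ once by the chain rule and once by \eqref{eq:girsanov}, we obtain
\[
2\sum_k\E H(\kappa^k|R^{m^k})=\frac12\sum_k\E\int_0^T|a_t^{k+1}-b(X_t^{k+1},m_t^k)|^2\d t .
\]
Since $m^k$ is $\cZ_k$-measurable, it follows that $\frac1N\sum_k\E J_{m^k}(\kappa^k)$ is the expression defining $J^N(\bP^N)$, with $\iota$ replaced by $m^k$ in the term of index $k+1$. Lemma \ref{lem:replace} gives \eqref{eq:seq1}, because $B$ is bounded uniformly in $k$ by symmetry and \eqref{eq:apriori}.

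For \eqref{eq:seq2}, apply Lemma \ref{lem:replace} under the law $\kappa^k$, for which $B^2\le C(S(\kappa^k)^2+\sup_tM_2(m_t^k))$. Then take expectations, average over $k$, and use the Cauchy--Schwarz inequality and \eqref{eq:meanS}. The same lemma gives \eqref{eq:upper}, since $P^{\otimes N}\in\cA^N$.
\end{proof}

\begin{lemma}\label{lem:dist}
Let either $d=W_p$ and $\rho_k=k^{-\gamma}$, with $\gamma$ as in Lemma \ref{lem:Wp}, or $d=d_\cF$ and $\rho_k=r_k(\cF)$. Put $\rho_0=1$. Then, for all $t\in[0,T]$ and $0\le k<N$,
\[
\|d(m_t^k,\iota_t)\|_{L^2}+\|d(\kappa_t^k,m_t^k)\|_{L^2}\le C(\rho_k+\rho_{N-k}).
\]
For $t\in\cT$ we also have $\|d(\kappa_t^k,\mu_t)\|_{L^2}\le C\rho_{N-k}$.
\end{lemma}

\begin{proof}
In both cases $d^2$ is convex in each argument. Given $\iota_t$, the measures $m_t^k$ (for $k\ge1$) and $\bar m_t^k$ are empirical measures of samples drawn without replacement. Hoeffding's theorem, together with Lemma \ref{lem:Wp} and \eqref{eq:apriori} or with Lemma \ref{lem:Rad} i), gives
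\[
\|d(m_t^k,\iota_t)\|_{L^2}\le C\rho_k,\qquad\|d(\bar m_t^k,\iota_t)\|_{L^2}\le C\rho_{N-k}.
\]
The first bound is trivial for $k=0$. By \eqref{eq:condmean} and Jensen's inequality, $d^2(\kappa_t^k,\nu)\le\E[d^2(\bar m_t^k,\nu)|\cZ_k]$ for every $\cZ_k$-measurable $\nu$. Take $\nu=m^k_t$ and $\nu=\mu_t$.
\end{proof}

\section{Convergence of the value functions on $\R^n$}

In this section the hypotheses of Theorem \ref{thm:Rn} hold. Since $\omega(s)\ge\omega(1)s$ on $[0,1]$, we may replace $\omega(s)$ by $\omega(s)+s$, and so assume $\omega(s)\ge s$. By concavity,
\begin{equation}\label{eq:omega}
\omega(s)\le\omega(r)(1+s/r)\quad(r>0),\qquad\omega(s)^2\le C(\omega(s)+s^2).
\end{equation}

\subsection{A coupling with small conditional displacement}

\begin{lemma}\label{lem:coupling}
Let $\mu\in\PX_q$ and $k\ge1$. Let $\nu$ be a random probability measure such that $\E\nu(Q)=\mu(Q)$ and $\operatorname{Var}\nu(Q)\le\mu(Q)/k$ for every Borel set $Q$. There is a Markov kernel $K$, depending measurably on $\nu$, such that $\nu K=\mu$ almost surely and
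\begin{align*}
\E\int\Big(\int|x'-x|^pK(x,\d x')\Big)^{2/p}\nu(\d x)&\le Ck^{-2\gamma},\\
\E\iint|x'-x|^2K(x,\d x')\,\nu(\d x)&\le Ck^{-\gamma}.
\end{align*}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $B_0=(-1,1]^n$, and $B_l=2^lB_0\setminus2^{l-1}B_0$ for $l\ge1$. We define nested partitions of $\R^n$. Let $\mathcal Q_0=\{\R^n\}$. For $j\ge1$, the cells of $\mathcal Q_j$ are the intersections of each $B_l$ with the $2^{n(j-1)}$ congruent half-open subcubes of $2^lB_0$. Almost surely, $\nu$ vanishes on every cell on which $\mu$ vanishes. If $x\in Q'\subset Q$, with $Q\in\mathcal Q_j$ and $Q'\in\mathcal Q_{j+1}$, put
\[
\pi_j(x)=\Big(1-\frac{\mu(Q'|Q)}{\nu(Q'|Q)}\Big)_+ .
\]
This is defined for $\nu$-almost every $x$.

Given $x$, run through $j=0,1,\dots$, stopping at step $j$ with probability $\pi_j(x)$. On stopping, let $Q\in\mathcal Q_j$ be the cell of $x$. Choose a cell $Q'\in\mathcal Q_{j+1}$ inside $Q$ with probability proportional to $(\mu(Q'|Q)-\nu(Q'|Q))_+$, and sample $x'$ from $\mu(\cdot|Q')$. If the procedure never stops, put $x'=x$. This defines $K$.

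Let $x\sim\nu$, and condition on $x'\in Q$, where $Q\in\mathcal Q_j$. If the procedure has stopped before step $j$, then $x'\sim\mu(\cdot|Q)$. Otherwise $x\sim\nu(\cdot|Q)$, because $\pi_0,\dots,\pi_{j-1}$ are constant on $Q$, and step $j$ is the maximal coupling of the two laws on the subcells of $Q$. In both cases $x'$ falls in a subcell $Q'$ with probability $\mu(Q'|Q)$. By induction $\nu K$ and $\mu$ agree on all cells, so $\nu K=\mu$.

\emph{Estimates.} Write $\|f\|_r=(\E\nu(|f|^r))^{1/r}$ and $a_l=2^{-ql/2}$, so that $\mu(B_l)\le Ca_l^2$. With $Q,Q'$ as in the definition of $\pi_j$,
\[
\pi_j(x)\le\Big(1-\frac{\mu(Q')}{\nu(Q')}\Big)_++\Big(1-\frac{\nu(Q)}{\mu(Q)}\Big)_+ .
\]
The square of the first term has $\nu$-integral over $Q'$ at most $(\nu(Q')-\mu(Q'))^2/\mu(Q')$, whose mean is at most $1/k$. The same holds for the second term on $Q$. Counting cells, and using also $\pi_j\le1$, we get
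\begin{equation}\label{eq:pij}
\|\pi_j\one_{B_l}\|_2\le C\min\big(a_l,\,2^{nj/2}k^{-1/2}\big).
\end{equation}
For $s\in\{1,p\}$ we have $2s\gamma<1$, and
\begin{equation}\label{eq:geom}
\sum_{j\ge0}2^{-sj}\min\big(a,\,2^{nj/2}k^{-1/2}\big)\le Ca^{1-2s\gamma}k^{-s\gamma}.
\end{equation}
If $\gamma<1/n$, this follows from $\min(a,a')\le a^{1-2s\gamma}(a')^{2s\gamma}$. If $\gamma=1/n$, then $s<n/2$, and it follows by splitting the sum at $2^j=(a^2k)^{1/n}$. Note also that $2^la_l^{1-2\gamma}$ decays geometrically, by \eqref{eq:gamma}.

Put $\delta=\nu(\pi_0)$ and $z=\nu(\pi_0^2)^{1/2}$. Then $z^2\le\delta\le z\le1$, and \eqref{eq:pij} gives $\E z^2\le Ck^{-1}\log(2k)$. Given a stop at step $0$, the law $\xi$ of $x'$ does not depend on $x$ and satisfies $\delta\xi\le\mu$. Hence $M_s(\xi)\le C\delta^{-s/q}$ for $s\le q$. For $s\in\{p,2\}$ it follows that
\begin{equation}\label{eq:disp}
\int|x'-x|^sK(x,\d x')\le C\sum_{l,j\ge0}2^{s(l-j)}\pi_j(x)\one_{B_l}(x)+C\pi_0(x)\delta^{-s/q},
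\end{equation}
where the last term is absent if $\delta=0$.

Take $s=p$. H\"older's inequality gives $\|\pi_j\one_{B_l}\|_{2/p}\le Ca_l^{p-1}\|\pi_j\one_{B_l}\|_2$. By \eqref{eq:pij} and \eqref{eq:geom}, the norm $\|\cdot\|_{2/p}$ of the sum in \eqref{eq:disp} is at most
\[
Ck^{-p\gamma}\sum_l\big(2^la_l^{1-2\gamma}\big)^p\le Ck^{-p\gamma}.
\]
For the last term, interpolation between $L^1(\nu)$ and $L^2(\nu)$ gives
\[
\nu(\pi_0^{2/p})^{p/2}\delta^{-p/q}\le\delta^{p-1-p/q}z^{2-p}\le z^{\lambda},\qquad\lambda=\min\Big(1-\frac pq,\;p-\frac{2p}q\Big).
\]
By \eqref{eq:gamma} we have $2p\gamma<\lambda\le p$. Thus $\E z^{2\lambda/p}\le(\E z^2)^{\lambda/p}\le Ck^{-2\gamma}$, and the first bound is proved.

Take now $s=2$. We have $\|\pi_j\one_{B_l}\|_1\le Ca_l\|\pi_j\one_{B_l}\|_2$ and $4^{l-j}a_l\le2^{l-j}$. By \eqref{eq:geom} with $s=1$, the sum in \eqref{eq:disp} has mean at most $Ck^{-\gamma}$. The last term has mean $C\E\delta^{1-2/q}\le C(\E z^2)^{1/2-1/q}\le Ck^{-\gamma}$.
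\end{proof}

\subsection{Correction of the endpoints}

Fix $\kappa\in\cD$ and kernels $K_t$ with $\kappa_tK_t=\mu_t$ for $t\in\cT$. Let $X\sim\kappa$. Given $X$, sample $X_t'\sim K_t(X_t,\cdot)$ independently for $t\in\cT$. Put
\[
\eta=\sum_{t\in\cT}|X_t'-X_t|,\qquad\sigma=\big\|\E[\eta^p|X]^{1/p}\big\|_{L^2},\qquad\theta=\E\eta^2 .
\]

\begin{lemma}\label{lem:shift}
We have
\[
\Theta\le J(\kappa)+2\cH(\mu_T)-2\cH(\kappa_T)+CS(\kappa)\,\omega(\sigma)+C\theta,
\]
where the terms containing $\cH$ are omitted in the finite horizon problem.
\end{lemma}

\begin{proof}
Write $S=S(\kappa)$. We may assume $\sigma>0$, since otherwise $\kappa\in\cA$. Let $h$ be the affine path with $h_t=X_t'-X_t$ for $t\in\cT$, taken constant in the finite horizon problem. Let $P$ be the law of $X'=X+h$. It has the prescribed marginals, and
\[
|h_t|\le\eta,\qquad|\dot h_t|\le\eta/T,\qquad\|\E[\eta|X]\|_{L^2}\le\sigma,\qquad W_p(P_t,\kappa_t)\le\sigma\le\theta^{1/2}.
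\]
We compare $J(P)$ with $J(\kappa)$ using the second line of \eqref{eq:girsanov}.

\emph{The entropy.} Consider the Schr\"odinger problem. Identify a path with the triple formed by $X_0$, $X_T$ and the bridge $X_t-(1-t/T)X_0-(t/T)X_T$. Under $R$, the bridge is independent of the endpoints. Denote its law by $\mathsf B$. For any law $Q$ with $Q_0,Q_T\in\PX_2$,
\begin{equation}\label{eq:split}
H(Q|R)=H(Q|Q_0\otimes Q_T\otimes\mathsf B)+H(Q_0|\mu_0)+\cH(Q_T)+\frac{\E_Q|X_T-X_0|^2}{4T}+\frac n2\log(4\pi T).
\end{equation}
The kernel $K_0\otimes K_T\otimes\mathrm{Id}$ sends $\kappa$ to $P$, and $\kappa_0\otimes\kappa_T\otimes\mathsf B$ to $\mu_0\otimes\mu_T\otimes\mathsf B$. By data processing, the first term of \eqref{eq:split} does not increase. Therefore
\[
H(P|R)\le H(\kappa|R)+\cH(\mu_T)-\cH(\kappa_T)+CS\sigma+C\theta .
\]
In the finite horizon problem, the same argument in the coordinates $(X_0,X-X_0)$ gives $H(P|R)\le H(\kappa|R)$. In both cases $P\in\cA$.

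\emph{The terms without stochastic integrals.} Put $\beta_t=b(X_t,\kappa_t)$, $\beta_t'=b(X_t',P_t)$ and $\zeta=\omega(\eta+\sigma)$. The increments of $b$, $\cV$ and $\cG$ are bounded by $\zeta$. By \eqref{eq:omega},
\[
\|\E[\zeta|X]\|_{L^2}\le3\omega(\sigma),\qquad\E\zeta^2\le C(\omega(\sigma)+\theta).
\]
Hence the terms containing $\cV$ and $\cG$ change by at most $C\omega(\sigma)$. Since $\beta$ is a function of $X$, conditioning on $X$ gives
\[
\E\int_0^T(|\beta_t'|^2-|\beta_t|^2)\,\d t\le\E\int_0^T(2\zeta|\beta_t|+\zeta^2)\,\d t\le CS\omega(\sigma)+C\theta .
\]

\emph{The stochastic integral.} Enlarge the filtration of $X$ by $X_T$. Under $R$, the drift of $X$ in this filtration is $(X_T-X_t)/(T-t)$. Girsanov's theorem in the same filtration shows that, under $\kappa$,
\[
\d X_t=\alpha_t\,\d t+\sqrt2\,\d\widetilde W_t,\qquad\alpha_t=\frac{X_T-X_t}{T-t}+u_t,\qquad\E\int_0^T|u_t|^2\d t\le4H(\kappa|R).
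\]
The process $\alpha$ is a function of $X$. Since $\|X_T-X_t\|_{L^2}\le CS\sqrt{T-t}$, we have $\int_0^T\|\alpha_t\|_{L^2}\d t\le CS$.

The path $h$ is conditionally independent of $X$ given $(X_0,X_T)$. So $\widetilde W$ remains a Brownian motion when $h$ is also added to the filtration at time $0$. The integral $\int\beta'\cdot\d X'$ is the same in this filtration as in that of $X'$, because in both it is the limit in probability of the same Riemann sums. This also applies to $\int\beta\cdot\d X$. Consequently
\[
\E\int_0^T\beta'_t\cdot\d X'_t-\E\int_0^T\beta_t\cdot\d X_t=\E\int_0^T(\beta_t'-\beta_t)\cdot\alpha_t\,\d t+\E\int_0^T\beta_t'\cdot\dot h_t\,\d t .
\]
By conditioning on $X$, the first term on the right is at most $CS\omega(\sigma)$ in absolute value. The second is at most $T^{-1}\E\int_0^T\eta(|\beta_t|+\zeta)\,\d t\le CS\omega(\sigma)+C\theta$ in absolute value. Adding the estimates and using $\Theta\le J(P)$ proves the lemma.
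\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rn}]
Let $r=N^{-\gamma}$, $\rho_k=k^{-\gamma}$ and $\rho_0=1$. Since $\gamma<1/2$,
\begin{equation}\label{eq:meanrho}
\frac1N\sum_{k<N}(\rho_k+\rho_{N-k})^2\le Cr^2 .
\end{equation}
By \eqref{eq:omega} and Lemma \ref{lem:dist}, the errors in \eqref{eq:seq1} and \eqref{eq:seq2} are at most $C\omega(r)(1+(\rho_k+\rho_{N-k})/r)$. By Lemma \ref{lem:Wp}, the error in \eqref{eq:upper} is at most $C\omega(r)$. Thus
\[
\frac1N\sum_k\E J(\kappa^k)-C\omega(r)\le\Theta^N\le\Theta+C\omega(r).
\]
By \eqref{eq:condmean}, Lemma \ref{lem:coupling} applies to $\nu=\kappa_t^k$ and $\mu=\mu_t$ for $t\in\cT$, with $N-k$ in place of $k$. Use the resulting kernels in Lemma \ref{lem:shift}. The corresponding quantities satisfy $\E\sigma_k^2\le C\rho_{N-k}^2$ and $\E\theta_k\le C\rho_{N-k}$. In the Schr\"odinger problem, $\cH(\kappa_T^k)$ is integrable by \eqref{eq:split}, and $\E\cH(\kappa_T^k)\ge\cH(\mu_T)$ by convexity. Hence
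\[
\Theta\le\frac1N\sum_k\E\Big[J(\kappa^k)+C\omega(r)S(\kappa^k)\Big(1+\frac{\sigma_k}r\Big)+C\theta_k\Big]\le\frac1N\sum_k\E J(\kappa^k)+C\omega(r),
\]
by the Cauchy--Schwarz inequality, \eqref{eq:meanS} and \eqref{eq:meanrho}.
\end{proof}

\section{Convergence for a general class of test functions}\label{sec:class}

In this section the hypotheses of Theorem \ref{thm:class} hold, so the coefficients are bounded. We write $r_N=r_N(\cF)$, and fix a compact set $\mathbb K\subset\X$ carrying the prescribed marginals. For two flows, put
\begin{equation}\label{eq:D}
\mathsf D(m,m')=\Big(\int_0^Td_\cF(m_t,m_t')^2\d t\Big)^{1/2}+d_\cF(m_T,m_T'),
\end{equation}
omitting the last term in the Schr\"odinger problem.

\subsection{Linearization}

There is a constant $\Lambda$ such that
\begin{equation}\label{eq:penalty}
J_m(P)+\Lambda\mathsf D(P_\bullet,m)\ge\Theta\qquad\text{for every flow $m$ and every }P\in\cA .
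\end{equation}
Indeed, there is nothing to prove if $J_m(P)\ge\Theta$. Otherwise $H(P|R)\le C$, and Lemma \ref{lem:replace} gives $\Theta\le J(P)\le J_m(P)+\Lambda\mathsf D(P_\bullet,m)$. Although $J$ need not be convex, the left side of \eqref{eq:penalty} is convex in $P$, so we can use duality.

Let $\Phi$ be the set of pairs $\phi=((\lambda_tf_t)_{t\le T},g)$ of the following form. The maps $t\mapsto\lambda_t\ge0$ and $t\mapsto f_t\in\cF$ are step functions, $\|\lambda\|_{L^2}\le\Lambda$, and $g\in\Lambda\cF$. In the Schr\"odinger problem we take $g=0$. The set $\Phi$ is convex. Put $\langle\phi,m\rangle=\int_0^T\lambda_tm_t(f_t)\,\d t+m_T(g)$. Since $\cF$ is equicontinuous, flows are continuous for $d_\cF$, and therefore
\[
\Lambda\mathsf D(m',m)=\sup_{\phi\in\Phi}\langle\phi,m'-m\rangle .
\]
The function
\[
\ell_{m,\phi}(P)=J_m(P)+\langle\phi,P_\bullet-m\rangle
\]
is affine in $\phi$, and convex and lower semicontinuous in $P$. On each compact convex set $\cA\cap\{J_m\le c\}$, the minimax theorem \cite{Fan} allows us to exchange $\min_P$ and $\sup_\phi$. The pairing is uniformly bounded, so $\ell_{m,\phi}\ge\Theta$ outside this set when $c$ is large. Hence, for every $m$ and $\varepsilon>0$, there is $\phi\in\Phi$ such that
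\begin{equation}\label{eq:minimax}
\ell_{m,\phi}\ge\Theta-\varepsilon\quad\text{on }\cA .
\end{equation}

For any $m$ and $\phi$, put
\[
\psi_t=\cV(\cdot,m_t)+\lambda_tf_t,\qquad Z=\exp\Big(-\frac12\int_0^T\psi_t(X_t)\,\d t\Big)R^m .
\]
Up to a constant, $\ell_{m,\phi}(P)$ equals $2\E_P\log(\d P/\d Z)+P_T(g)$. Let $\mathsf p=\mathsf p^{m,\phi}$ be the Feynman--Kac kernel from time $0$ to time $T$ of the operator $\Delta+\mathcal B_t$, where $\mathcal B_t=b(\cdot,m_t)\cdot\nabla-\psi_t/2$. Under $Z$, the pair $(X_0,X_T)$ has distribution $\mu_0(\d x)\mathsf p(x,y)\,\d y$.

\subsection{Complexity of the Schr\"odinger potentials}

Let $\mathsf g_t$ be the heat kernel of $\Delta$ on $\X$.

\begin{lemma}\label{lem:kernel}
The kernels $\mathsf p^{m,\phi}$ are continuous, and $c\le\mathsf p^{m,\phi}\le C$ on $\mathbb K\times\mathbb K$, uniformly in $m$ and $\phi$. For any points $x_j,y_j\in\X$, $j\le N$,
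\[
\Rad\big\{(\mathsf p^{m,\phi}(x_j,y_j))_{j\le N}:m\text{ a flow},\ \phi\in\Phi\big\}\le Cr_N\max_j\mathsf g_{2T}(y_j-x_j).
\]
\end{lemma}

\begin{proof}
By It\^o's formula, the Feynman--Kac operators $U_t$ from time $0$ to time $t$ satisfy $U_t=e^{t\Delta}+\int_0^tU_s\mathcal B_se^{(t-s)\Delta}\d s$. Iterating this identity gives
\[
\mathsf p(x,y)=\mathsf g_T(y-x)+\sum_{k\ge1}\int_{0<t_1<\dots<t_k<T}\int_{\X^k}\mathsf g_{t_1}(z_1-x)\prod_{l=1}^k\mathcal B_{t_l}\mathsf g_{t_{l+1}-t_l}(z_{l+1}-z_l)\,\d\mathbf z\,\d\mathbf t,
\]
where $t_{k+1}=T$, $z_{k+1}=y$, and $\mathcal B_{t_l}$ acts on $z_l$. The bounds \eqref{eq:simplex} below show that the remainder tends to zero and that the series converges uniformly.

Each $\mathcal B_{t_l}$ is a sum of $n+2$ terms, coming from the components of $b$, from $\cV$, and from $\lambda f$. Choose one of them for each $l$, and let $I$ be the set of indices for which the last one is chosen. Let
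\[
\tau_I(\d\mathbf t)=\prod_{l\notin I}(t_{l+1}-t_l)^{-1/2}\,\d\mathbf t
\]
on the simplex. We have $\mathsf g_t+\sqrt t\,|\nabla\mathsf g_t|\le C\mathsf g_{2t}$. Hence the chosen term can be written as
\begin{equation}\label{eq:term}
\mathsf g_{2T}(y-x)\int\Big(\prod_{l\in I}\lambda_{t_l}\Big)\E\Big[w_{\mathbf t}(Y^{xy})\prod_{l=1}^kf_{l,t_l}(Y^{xy}_{t_l})\Big]\tau_I(\d\mathbf t).
\end{equation}
Here $Y^{xy}$ is the bridge from $x$ to $y$ of the process with generator $2\Delta$, and $f_{l,t}\in\cF$. The weight $w_{\mathbf t}$ is built from ratios of heat kernels and their derivatives. It satisfies $|w_{\mathbf t}|\le C^k$ and does not depend on $m$ or $\phi$. Moreover,
\begin{equation}\label{eq:simplex}
\int\prod_{l\in I}\lambda_{t_l}^2\,\d\tau_I\le C^k,\qquad\int\d\tau_I\le\frac{C^k}{\Gamma(1+k/2)} .
\end{equation}
For the first bound, integrate successively in $t_1,t_2,\dots,t_k$. The second follows from Dirichlet's integral. These bounds give the continuity of $\mathsf p$ and the estimate $\mathsf p(x,y)\le C\mathsf g_{2T}(y-x)$. The lower bound follows from $\int_0^T\|\psi_t\|_\infty\d t\le C$ and Aronson's Gaussian lower bound for diffusions with bounded drift \cite{Ar}, whose constants depend only on $n$, $T$ and $\|b\|_\infty$.

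Now realize the bridges $Y^j=Y^{x_jy_j}$ on one probability space, independently of the signs. Put $G=\max_j\mathsf g_{2T}(y_j-x_j)$ and
\[
\Xi(\mathbf t)=\E_Y\sup_{f_1,\dots,f_k\in\cF}\Big|\frac1N\sum_j\epsilon_j\,\mathsf g_{2T}(y_j-x_j)\,w_{\mathbf t}(Y^j)\prod_{l=1}^kf_l(Y^j_{t_l})\Big| .
\]
Lemma \ref{lem:Rad} ii) and iii), applied for fixed bridges, give $\|\Xi(\mathbf t)\|_{L^2}\le C^kGr_N$. By the Cauchy--Schwarz inequality and \eqref{eq:simplex}, the signed average of \eqref{eq:term} over the points $(x_j,y_j)$ is at most $C^k(\int\Xi^2\d\tau_I)^{1/2}$ in absolute value, for all $m$ and $\phi$ at once. Its contribution to $\Rad$ is therefore at most $C^k\Gamma(1+k/2)^{-1/2}Gr_N$. This is summable over the $(n+2)^k$ choices and over $k$. The term $\mathsf g_T$ contributes at most $CGN^{-1/2}$, and $N^{-1/2}\le r_N$ because $1\in\cF$.
\end{proof}

We next describe the minimizer $P^\circ$ of $\ell_{m,\phi}$ on $\cA$. In the finite horizon problem it is
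\[
P^\circ=e^{u(X_0)-g(X_T)/2}Z,\qquad e^{-u(x)}=\int\mathsf p(x,y)e^{-g(y)/2}\,\d y .
\]
In the Schr\"odinger problem, let $\varrho$ be the density of $\mu_T$. For a positive continuous kernel on a compact set, the Schr\"odinger system
\[
e^{-u(x)}=\int\mathsf p(x,y)e^{v(y)}\mu_T(\d y),\qquad e^{-v(y)}=\int\mathsf p(x,y)e^{u(x)}\mu_0(\d x)
\]
has a solution \cite{Be}. We normalize it by $\mu_T(e^v)=1$. Then $P^\circ=e^{u(X_0)+v(X_T)}\varrho(X_T)Z$ belongs to $\cA$. Let $\kappa\in\cD$ satisfy $\kappa_T\ll\mu_T$ and $\log\varrho\in L^1(\kappa_T)$. Inserting the density of $P^\circ$ gives
\begin{equation}\label{eq:pyth}
\ell_{m,\phi}(\kappa)=\ell_{m,\phi}(P^\circ)+2H(\kappa|P^\circ)+2(\kappa_0-\mu_0)(u)+2(\kappa_T-\mu_T)(v+\log\varrho).
\end{equation}
In the finite horizon problem the same identity holds for all $\kappa\in\cD$, without the last term.

Let $\cU\subset C(\mathbb K)$ be the class of all the functions $u$ and $v$ obtained as $m$ and $\phi$ vary.

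\begin{lemma}\label{lem:potentials}
The class $\cU$ is uniformly bounded, and $r_N(\cU)\le Cr_N$.
\end{lemma}

\begin{proof}
The formulas for $u$ and $v$, the normalization, and the bounds on $\mathsf p$ show that $e^{-u}$ and $e^{-v}$ lie between two positive constants on $\mathbb K$. In the Schr\"odinger problem, for $x_j\in\mathbb K$,
\[
\Big|\frac1N\sum_j\epsilon_je^{-u(x_j)}\Big|\le C\int\sup_{m,\phi}\Big|\frac1N\sum_j\epsilon_j\mathsf p^{m,\phi}(x_j,y)\Big|\,\mu_T(\d y).
\]
The right side does not depend on $u$, and its $L^2$ norm is at most $Cr_N$ by Lemma \ref{lem:kernel}. The same holds for $v$. In the finite horizon problem, replace $\mu_T(\d y)$ by $\d y$ and use the integrability of $\max_{x\in\mathbb K}\mathsf g_{2T}(y-x)$. Finally, apply Lemma \ref{lem:Rad} ii) with a Lipschitz function that vanishes at $0$ and equals $-\log$ on $[c,C]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
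Combine \eqref{eq:minimax} and \eqref{eq:pyth}, and let $\varepsilon\to0$. For every flow $m$ and every $\kappa$ as in \eqref{eq:pyth},
\[
J_m(\kappa)+\Lambda\mathsf D(\kappa_\bullet,m)\ge\Theta-2\sum_{t\in\cT}d_\cU(\kappa_t,\mu_t)+2(\kappa_T-\mu_T)(\log\varrho),
\]
where the last term occurs only in the Schr\"odinger problem. Take $m=m^k$ and $\kappa=\kappa^k$. In the Schr\"odinger problem, $\E\kappa_T^k=\mu_T$ and $\log\varrho\in L^1(\mu_T)$. Hence $\kappa^k$ satisfies the required conditions almost surely, and the last term has mean zero.

Put $r_0=1$. Lemma \ref{lem:dist} gives $\E\mathsf D(\kappa^k_\bullet,m^k)\le C(r_k+r_{N-k})$, and the same bound for the errors in \eqref{eq:seq1}. For $t\in\cT$, formula \eqref{eq:condmean} and Lemmas \ref{lem:Rad} i) and \ref{lem:potentials} give $\E d_\cU(\kappa_t^k,\mu_t)\le Cr_{N-k}$. Averaging over $k$ and using Lemma \ref{lem:Rad} iv), we obtain
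\[
\Theta^N\ge\Theta-\frac CN\sum_{k<N}(r_k+r_{N-k})\ge\Theta-Cr_N .
\]
The opposite inequality follows from \eqref{eq:upper} and Lemma \ref{lem:Rad} i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
For i), let $\cF$ consist of the $1$-Lipschitz functions bounded by $1$. Then $W_1\le Cd_\cF$. Following \cite{BL}, we use $\|f-e^{t\Delta}f\|_\infty\le C\sqrt t$ and $\|f\|_{H^1}\le C$ to get
\[
r_N\le C\sqrt t+C\Big(\frac1N\sum_{\xi\in\mathbb Z^n}\frac{e^{-8\pi^2t|\xi|^2}}{1+|\xi|^2}\Big)^{1/2}.
\]
The choice $t=N^{-2/n}$ gives \eqref{eq:rate}.

For the other cases, let $\mathcal N(u)$ be the covering number of a class at scale $u$ in the uniform norm. Dudley's chaining bound \cite[Section 2.2]{vW} gives
\[
r_N\le C\inf_{0<\varepsilon<1}\Big(\varepsilon+N^{-1/2}\int_\varepsilon^2\sqrt{1+\log\mathcal N(u)}\,\d u\Big).
\]
For the unit ball of $C^s$ we have $\log\mathcal N(u)\le Cu^{-n/s}$ \cite[Theorem 2.7.1]{vW}, which proves ii). For iii), take the constant $1$ and the sections of $B,V,G$ in either variable, divided by a large constant. This class has $\mathcal N(u)\le Cu^{-C}$, so its complexity is $O(N^{-1/2})$. Its closed symmetric convex hull has the same complexity and satisfies the hypotheses of Theorem \ref{thm:class}.
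\end{proof}

\section{Convergence of the optimal laws on the path space}

In this section we use only Assumptions \ref{hyp}.

\begin{lemma}\label{lem:errzero}
Consider a sequence of triples $(Y,m,m')$ such that $\E[|Y_t|^2+M_2(m_t)+M_2(m'_t)]$ is uniformly bounded. If $W_p(m_t,m_t')\to0$ in $L^2$ for every $t$, then $\err(Y;m,m')\to0$.
\end{lemma}

\begin{proof}
Fix $t$. The variables $(Y_t,m_t,m_t')$ are tight in $\X\times\PX_p\times\PX_p$. By uniform continuity on compact sets, the increments of $b_1,\cV,\cG$ tend to zero in probability. The squared increment of $b_1$ and the increments of $\cV,\cG$ are bounded in $L^{2/p}$, so they tend to zero in $L^1$. The increment of $b_2$ tends to zero in $L^2$, since $b_2$ is Lipschitz. Dominated convergence in $t$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
\emph{The values.} Let $\kappa=\kappa^{\mathsf k}$, where $\mathsf k$ is uniform on $\{0,\dots,N-1\}$ and independent of the particles. The errors in Proposition \ref{prop:seq} are uniformly bounded, and their averages tend to zero by Lemmas \ref{lem:Wp}, \ref{lem:dist} and \ref{lem:errzero}. Hence
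\begin{equation}\label{eq:EJ}
\E J(\kappa)=\Theta^N+o(1)\le\Theta+o(1).
\end{equation}
By compactness and lower semicontinuity, for all $c,\varepsilon>0$ there is $\delta>0$ with the following property: if $S(P)\le c$ and $W_p(P_t,\mu_t)\le\delta$ for $t\in\cT$, then $J(P)\ge\Theta-\varepsilon$. By \eqref{eq:meanS} and Lemma \ref{lem:dist}, it follows that $(J(\kappa)-\Theta)_-\to0$ in probability. This sequence is bounded in $L^{2/p}$ by \eqref{eq:coercive}. Together with \eqref{eq:EJ}, this shows that $J(\kappa)\to\Theta$ in $L^1$, and that $\Theta^N\to\Theta$.

\emph{Proof of i).} By uniqueness, the same compactness argument shows that $\kappa\to P^*$ weakly and $W_p(\kappa_t,P_t^*)\to0$, both in probability. The variables $M_2(\kappa_0)$ are conditional expectations of variables with one fixed integrable law, so they are uniformly integrable. By \eqref{eq:coercive}, so are the variables $S(\kappa)^2$. Thus $W_p(\kappa_t,P_t^*)\to0$ in $L^2$, and Lemma \ref{lem:dist} gives $W_p(\iota_t,P^*_t)\to0$ in $L^2$.

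Put $m=P_\bullet^*$ and $Q^N=\bP^{(N|1)}=\E\kappa$. Replace $\iota$ by $m$ in $J^N(\bP^N)$. Lemmas \ref{lem:replace} and \ref{lem:errzero} and formula \eqref{eq:tensor} give
\[
\frac2NH\big(\bP^N|(Q^N)^{\otimes N}\big)+J_m(Q^N)\longrightarrow\Theta=J_m(P^*).
\]
We have $Q^N\to P^*$ weakly, with bounded second moments. So the term of $J_m(Q^N)$ containing $\cV$ converges, and lower semicontinuity of the entropy forces
\begin{equation}\label{eq:two}
\frac1NH\big(\bP^N|(Q^N)^{\otimes N}\big)\to0,\qquad H(Q^N|R^m)\to H(P^*|R^m).
\end{equation}
The second limit, \eqref{eq:parallelogram} with $s=1/2$, and lower semicontinuity give $H(Q^N|\frac12(Q^N+P^*))\to0$. By Pinsker's inequality, $Q^N\to P^*$ in total variation. The first limit in \eqref{eq:two} and \eqref{eq:tensor} now prove i).

\emph{Proof of ii).} Define $\mathsf D$ by \eqref{eq:D}, with $d_{\rm var}$ in place of $d_\cF$. As in Lemma \ref{lem:basic}, the inequality $J_m(Q)\le\Theta$ bounds $S(Q)$ for $Q\in\cA$. So the proof of \eqref{eq:penalty} applies to the fixed flow $m$. It shows that, for large $\Lambda$, the law $P^*$ minimizes $\mathcal J(Q)=J_m(Q)+\Lambda\mathsf D(Q_\bullet,m)$ on $\cA$. For $Q\in\cA$ and $Q^s=(1-s)P^*+sQ$, formula \eqref{eq:parallelogram} and the convexity of $\mathsf D$ give
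\[
\Theta\le\mathcal J(Q^s)\le(1-s)\Theta+s\mathcal J(Q)-2sH(Q|Q^s).
\]
Dividing by $s$ and letting $s\to0$, we get $2H(Q|P^*)\le\mathcal J(Q)-\Theta$. Convergence in total variation and the moment bound give $\mathsf D(Q^N_\bullet,m)\to0$. Hence $\mathcal J(Q^N)\to\Theta$ and $H(Q^N|P^*)\to0$. We conclude by \eqref{eq:two} and \eqref{eq:tensor}.

\emph{The counterexample.} Let $\X=\R$ and $b=\cV=0$, and let $\mu_0$ be uniform on $[0,1]$. Put $\chi(x)=\min(x_+,1)$ and $\cG(\mu)=c_0\sqrt{\mu(\chi)}$. Let $R_x$ be the law $R$ given $X_0=x$, and let $P^*=\int R_x(\cdot\,|X_T\le0)\,\mu_0(\d x)$. For $x\in[0,1]$ and $\tau>0$,
\[
\E_{R_x}e^{-\tau\chi(X_T)}\le R_x(X_T\le0)\,(1+C/\tau).
\]
The Gibbs variational formula gives $H(P|R)+\tau P_T(\chi)\ge H(P^*|R)-C/\tau$ for $P\in\cA$. Optimizing in $\tau$, we get $H(P|R)\ge H(P^*|R)-2\sqrt{CP_T(\chi)}$. If $c_0>4\sqrt C$, every minimizer therefore has $P_T(\chi)=0$, and equals $P^*$ by strict convexity of the entropy. However, given the initial positions, $\bP^N$ has density proportional to $e^{-N\cG(\iota_T)/2}$ with respect to $R^{\otimes N}$. So $\bP^{(N|1)}$ charges the $P^*$-null set $\{X_T>0\}$.
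\end{proof}

\section{Optimality of the rates}

We prove Theorem \ref{thm:sharp}. In every example $\cG=0$, and the argument applies to both problems. On the torus we always take $b=0$ and $\mu_0=\mu_T=\Leb$. For the finite horizon problem, examples of the kind used in Sections \ref{sec:quant} and \ref{sec:log} appear in \cite{DDJ,Mu}.

\subsection{Quantization}\label{sec:quant}

On $\R^n$, let $\mu_0=\mu_T$ be the standard Gaussian law, $b(x)=-x$, and $\cV(x,\mu)=\omega(W_1(\mu,\mu_0))$. The control $A=0$ shows that $\Theta=0$. Since $\mu_0$ has a bounded density, $W_1(\iota_t,\mu_0)\ge cN^{-1/n}$ for every configuration. Hence $\Theta^N\ge c\,\omega(N^{-1/n})$.

On $\T^n$, let $\cV(x,\mu)=d_\cF(\mu,\Leb)$, where $\cF$ is the unit ball of $C^s$. Again $\Theta=0$. Divide the torus into at least $2N$ equal cubes with side of order $N^{-1/n}$. Place a smooth bump of height $cN^{-s/n}$ in each cube containing no particle. This gives $d_\cF(\iota_t,\Leb)\ge cN^{-s/n}$, and so $\Theta^N\ge cN^{-s/n}$. This settles case ii) of Corollary \ref{cor:torus} for $s<n/2$. With $s=1$, it also settles case i) for $n\ge3$.

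\subsection{The logarithm in dimension two}\label{sec:log}

On $\T^2$, let $\cV(x,\mu)=W_1(\mu,\Leb)$, so that $\Theta=0$. The Ajtai--Koml\'os--Tusn\'ady theorem \cite{AKT,BL} gives $\E W_1(\hat\Leb_k,\Leb)\ge c\sqrt{\log k/k}$. There is a Lipschitz partition of unity made of four functions, each supported in a translate of the open unit square. By translation invariance, the same lower bound therefore holds, with a smaller $c$, if the test functions must vanish on the boundary of the unit square.

Divide $\T^2$ into squares of side $\varepsilon=1/\lceil N^{1/4}\rceil$. For a configuration with empirical measure $\iota$, let $F$ be the supremum of $(\iota-\Leb)(f)$ over the $1$-Lipschitz functions $f$ that vanish on the sides of all these squares. Such functions satisfy $|f|\le\varepsilon$, and the supremum splits over the squares. Under $\Leb^{\otimes N}$, given that a square contains $k\ge1$ points, its mean contribution to $NF$ is at least $\varepsilon(c\sqrt{k\log k}-|k-N\varepsilon^2|)$. The number $k$ is binomial with mean $N\varepsilon^2$, which is of order $\sqrt N$. Summing over the squares gives $\Leb^{\otimes N}(F)\ge c\sqrt{\log N/N}$ for large $N$.

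Moving one point changes $F$ by at most $2\varepsilon/N$. The bounded differences inequality gives
\[
\log\Leb^{\otimes N}(e^{-\tau F})\le-\tau\Leb^{\otimes N}(F)+\frac{\tau^2\varepsilon^2}{2N}.
\]
By data processing and the Gibbs variational formula with $\tau=NT/2$,
\[
\Theta^N\ge\int_0^T\Big(\frac2{NT}H(\bP^N_t|\Leb^{\otimes N})+\bP_t^N(F)\Big)\d t\ge T\Leb^{\otimes N}(F)-\frac{T^2\varepsilon^2}4\ge c\sqrt{\frac{\log N}N}
\]
for large $N$.

\subsection{The rate $N^{-1/2}$}

In the last two examples the limit problem has several minimizers. The particles gain an amount of order $N^{-1/2}$ by choosing among them according to their initial positions.

\medskip
\noindent\emph{The real line.} Let $b=0$, $\cV(x,\mu)=-|\int y\,\mu(\d y)|$, $\mu_0=\mathcal N(0,1)$ and $\mu_T=\mathcal N(0,1+2T)$. Let $z$ minimize $\int_0^T(\frac12\dot z_t^2-|z_t|)\,\d t$ among the paths that vanish on $\cT$. We may take $z\ge0$. By Jensen's inequality, applied to the mean of $X$, this minimum is at most $\Theta$. Let $Y^i$ be independent with law $R$, and let $\varsigma$ be the sign of $\sum_iY^i_0$. The paths $X^i=Y^i+\varsigma z$ define an element of $\cA^N$. Since $|y|\ge\varsigma y$,
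\[
\Theta^N\le\int_0^T\Big(\frac12\dot z_t^2-z_t\Big)\d t-T\,\E\Big|\frac1N\sum_iY_0^i\Big|\le\Theta-T\sqrt{\frac2{\pi N}} .
\]
This completes the proof of Theorem \ref{thm:sharp} ii).

\medskip
\noindent\emph{The torus.} The next proposition settles the remaining cases of Theorem \ref{thm:sharp} i), since its data satisfy the hypotheses of all three parts of Corollary \ref{cor:torus}.

\begin{prop}
On $\T^n$, let $\cV(x,\mu)=-c_0\int\cos(2\pi(x_1-y_1))\,\mu(\d y)$. If $c_0$ is large enough, then $\Theta^N\le\Theta-cN^{-1/2}$ for all large $N$.
\end{prop}

\begin{proof}
\emph{Step 1: the potential of a minimizer.} The function $F(\mu)=\mu(\cV(\cdot,\mu))=-c_0|\mu(e^{2\pi ix_1})|^2$ is concave. For large $c_0$ we have $\Theta<0$. To see this, join by Brownian bridges three independent points at times $0$, $T/2$ and $T$, the middle one having density $1+\cos(2\pi x_1)$.

Let $P$ be a minimizer, put $\psi_t=2\cV(\cdot,P_t)$, and define
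\[
\ell(Q)=2H(Q|R)+\int_0^T\big(F(P_t)+(Q_t-P_t)(\psi_t)\big)\,\d t .
\]
By concavity $\ell\ge J$, with equality at $P$. So $P$ minimizes $\ell$ on $\cA$. As in Section \ref{sec:class}, it follows that $P=\exp(u(X_0)+v(X_T)-\frac12\int_0^T\psi_t(X_t)\d t)\,R$, with $v=0$ in the finite horizon problem, and that
\begin{equation}\label{eq:ellQ}
\ell(Q)=\Theta+2H(Q|P)+2(Q_0-\Leb)(u)\qquad\text{whenever }Q_T=P_T .
\end{equation}
The functions $u$ and $v$ are smooth, because $\psi$ is a trigonometric polynomial whose coefficients are continuous in time.

\emph{Step 2: $u$ is not constant.} The density of $P_t$ is $\varphi_t\hat\varphi_t$, where
\[
\partial_t\varphi=\Delta\varphi-\tfrac12\psi\varphi,\quad\varphi_0=e^u,\qquad-\partial_t\hat\varphi=\Delta\hat\varphi-\tfrac12\psi\hat\varphi,\quad\hat\varphi_T=e^v .
\]
Integration by parts gives
\[
2\frac{\d}{\d t}\int\nabla\varphi\cdot\nabla\hat\varphi\,\d x=-\int\psi\,\partial_t(\varphi\hat\varphi)\,\d x=-\frac{\d}{\d t}F(P_t).
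\]
So $2\int\nabla\varphi_t\cdot\nabla\hat\varphi_t\,\d x+F(P_t)$ is constant. Since $\hat\varphi_0=e^{-u}$, its value is $-2\int|\nabla u|^2\d x$. The drift of $P$ is $2\nabla\log\hat\varphi$, and that of its time reversal is $2\nabla\log\varphi$. The law $R$ is reversible, so \eqref{eq:girsanov} in both directions of time gives
\[
2H(P|R)\ge\int_0^T\!\!\int\big(|\nabla\log\varphi|^2+|\nabla\log\hat\varphi|^2\big)\varphi\hat\varphi\,\d x\,\d t\ge2\int_0^T\!\!\int\nabla\varphi\cdot\nabla\hat\varphi\,\d x\,\d t .
\]
Hence $0>\Theta\ge-2T\int|\nabla u|^2\d x$, which proves the claim.

All translates of $P$ are minimizers. We can therefore choose two of them, $P^+$ and $P^-$, whose potentials satisfy $w:=u^--u^+\ne0$. Note that $\Leb(w)=0$. Let $\ell^\pm$ be the corresponding functionals.

\emph{Step 3: perturbation of one particle.} Let $\Pi^\pm$ be the law with independent uniform endpoints and the same bridges as $P^\pm$. It has a bounded density with respect to $P^\pm$. If $\Leb(h)=0$ and $\|h\|_\infty$ is small, then $Q^\pm[h]=P^\pm+h(X_0)\Pi^\pm$ is a probability measure. Its initial law is $(1+h)\Leb$ and its final law is $P^\pm_T$. Bounding the entropy in \eqref{eq:ellQ} by the $\chi^2$-divergence, we get
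\begin{equation}\label{eq:ellh}
\ell^\pm(Q^\pm[h])\le\Theta+C\|h\|_\infty^2+2\Leb(hu^\pm).
\end{equation}

\emph{Step 4: the competitor.} Let $\delta=(8\|w\|_\infty\sqrt N)^{-1}$. Starting from $Y_0=0$, define
\[
I_j=\one_{\{|Y_{j-1}|\le1/4\}},\qquad Y_j=Y_{j-1}+\delta I_jw(X_0^j),\qquad h_j^\pm=\pm\frac{\delta I_jw}{1\pm Y_{j-1}} .
\]
Then $|Y_j|\le3/8$ and $\|h_j^\pm\|_\infty\le C\delta$. Let $\bP^\pm$ be the law under which $X^j$ has conditional law $Q^\pm[h_j^\pm]$ given $X^1,\dots,X^{j-1}$. Its final law is $(P^\pm_T)^{\otimes N}$, and its initial density is the telescoping product
\[
\prod_{j=1}^N\big(1+h_j^\pm(X_0^j)\big)=1\pm Y_N .
\]
Thus $\frac12(\bP^++\bP^-)$ belongs to $\cA^N$. We estimate its cost using the convexity of the entropy, the chain rule, the concavity of $F$, and \eqref{eq:ellh}:
\begin{align*}
\Theta^N&\le\frac1{2N}\sum_{j,\pm}\E_{\bP^\pm}\ell^\pm(Q^\pm[h_j^\pm])\le\Theta+C\delta^2+\frac1N\sum_{j,\pm}\E_{\bP^\pm}\Leb(h_j^\pm u^\pm)\\
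&=\Theta+C\delta^2-\delta\,\Leb(w^2)\,\frac1N\sum_j\Leb^{\otimes N}(I_j).
\end{align*}
The equality holds because the first $j-1$ initial positions have density $1\pm Y_{j-1}$ under $\bP^\pm$. Under $\Leb^{\otimes N}$, the sequence $Y$ is a martingale with $\E Y_j^2\le1/64$. Chebyshev's inequality gives $\Leb^{\otimes N}(I_j)\ge3/4$, and the proposition follows.
\end{proof}

\end{document}
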